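\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\HI}{\mathbf{HI}}

\begin{document}

\title{Semilocal Milnor K-theory in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

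\begin{abstract}
Garkusha's semilocal Milnor $K$-theory of a field $k$ is shown to be the first member of a
sequence of theories, indexed by a level $q\geq1$. Each of them is the homology of a double
complex of Milnor $K$-groups of localized polynomial rings, and so is given by generators and
relations. For every field and every weight $n\geq2$, all motivic cohomology groups
$H^p(k,\bb Z(n))$, $p<n$, are computed integrally as groups of level $n-1$. No smaller level
suffices. The applications are: (i) criteria for the Beilinson--Soul\'e and Beilinson conjectures
for an individual field; (ii) a description of all rational $K$-groups of a field by symbols;
(iii) a description of the motivic cohomology of smooth quasi-projective varieties by symbols.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motivic cohomology groups $H^p(k,\bb Z(n))$ of a field $k$ vanish for $p>n$. For $p=n$ they
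are the Milnor $K$-groups, by Nesterenko--Suslin~\cite{NS} and Totaro~\cite{Tot}. The groups with
$p<n$ account for the rest of Quillen's $K$-theory, and one may ask whether Milnor symbols
describe them too.

Garkusha~\cite{Gar} answered this question in weight two. Let $\wh\Delta^m_k$ be the
semilocalization of the algebraic simplex $\Delta^m_k$ at its vertices, and let
$\wh K^M_{n,i}(k)=H_i(\cc K^M_n(\wh\Delta^\bullet_k))$. His main theorem \cite[Theorem~3.5]{Gar}
provides a spectral sequence converging to these groups, and an isomorphism
   $$H^p(k,\bb Z(2))\cong\wh K^M_{2,3-p}(k),\quad p\leq1.$$
The analogous formula is false in every weight $n\geq3$ (see Remark~\ref{false}).

The purpose of this paper is to find the formula that holds in all weights. We adjoin parameters
$s_0,\ldots,s_j$ to the simplex and invert fewer polynomials. Fix $q\geq1$. Let $A^q_{m,j}$ be the
ring obtained from
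   $$k[t_0,\ldots,t_m,s_0,\ldots,s_j]/(t_0+\cdots+t_m-1)$$
by inverting every polynomial in the $s_i$ whose coefficients have a common zero locus of
codimension at least $q$ in each face of $\Delta^m_k$. These rings are simplicial in $m$ and
cosimplicial in $j$. Hence their Milnor $K$-groups, defined by generators and relations, form a
chain complex with
   $$\bigoplus_{m-j=i}K^M_n(A^q_{m,j})$$
in degree $i$. Its differential is an alternating sum of linear substitutions of variables. We
denote its homology by $\wh K^{M,q}_{n,i}(k)$ and call it semilocal Milnor $K$-theory of level $q$.

Our main result is Theorem~\ref{main}. It identifies level one with Garkusha's theory and extends
his spectral sequence to all levels $q\leq n$. At level $n-1$ the spectral sequence collapses, and
   $$H^p(k,\bb Z(n))\cong\wh K^{M,n-1}_{n,n+1-p}(k)$$
for every field $k$, every $n\geq2$ and every $p<n$. For $n=2$ this is the isomorphism above. The
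level $n-1$ cannot be lowered (Proposition~\ref{sharp}).

Other descriptions of these groups by symbols come from polylogarithms. Suslin~\cite{Su90} related
$H^1(k,\bb Z(2))$ to the Bloch group. Bolbachan~\cite{Bol} computed $H^{n-1}(k,\bb Q(n))$ by
Goncharov's complex in characteristic zero. Kupers, Rudenko and Sierra described $H^2(k,\bb Q(3))$
and the indecomposable part of $H^1(k,\bb Q(3))$ for any field~\cite{KRS1}, and treated all weights
for number fields~\cite{KRS2}. Beyond weight two these results are rational, and they restrict the
degree or the field. Our complexes are much larger than theirs, but need no such restriction.
Integral models of a different kind are Bloch's complexes of cycles~\cite{Bl} and Grayson's
complexes of commuting automorphisms~\cite{Gr,Su03}.

The proof has three steps. First, Levine's theorem on the homotopy coniveau tower~\cite{Lev}
expresses $H^p(k,\bb Z(n))$ through the sheaf cohomology of $\cc K^M_n$ on complements of closed
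subsets of simplices. This step is formal. For $q>1$ these complements are far from semilocal, and
the work lies in replacing their cohomology by symbols. Secondly, the rings $A^q_{m,j}$ satisfy the
primitive criterion studied by van der Kallen~\cite{vdK}, although they may have infinitely many
maximal ideals. We prove that $\cc K^M_n$ has no higher cohomology on such a ring and that its
sections form the naive Milnor $K$-group (Theorem~\ref{gersten}). For semilocal rings with infinite
residue fields the description of the sections is due to Elbaz-Vincent--M\"uller-Stach~\cite{EVMS}
and Kerz~\cite{Ke1}. Thirdly, a general position argument shows that the parameters $s_i$ give a
functorial resolution (Proposition~\ref{descent}). The beginning of this resolution is modelled on
the improved Milnor $K$-theory of Gabber and Kerz~\cite{Ke2}.

The applications are collected in Section~\ref{appl}. Section~\ref{concl} says what is left open.

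\section{Preliminaries}

Let $k$ be any field and $k_0$ its prime field. We write $\HI$ for the category of homotopy
invariant Nisnevich sheaves with transfers on $Sm/k_0$. A motivic complex is an object of
$DM^{eff}_-(k_0)$. Sheaves and motivic complexes are extended by filtered colimits to smooth schemes
over extensions of $k_0$ and to their localizations. Cohomology is taken in the Nisnevich topology;
for these coefficients it agrees with Zariski cohomology. We use the conventions $H_i=H^{-i}$ and
$E[1]^i=E^{i+1}$. Total complexes are always formed with direct sums.

Put $\cc H^p(n)=\cc H^p(\bb Z(n))$ and $\cc K^M_n=\cc H^n(n)$. The following facts are standard
(see~\cite{Voe,MVW,Bl,Ro}). For $\cc F\in\HI$ the groups $H^i(-,\cc F)$ are homotopy invariant, and
for $i>0$ they vanish on smooth semilocal schemes. On a smooth scheme $Y$ the sheaf $\cc H^p(n)$ has
a flasque Gersten resolution whose $c$-th term has global sections
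\begin{equation}\label{gres}
 \bigoplus_{y\in Y^{(c)}}H^{p-c}(k(y),\bb Z(n-c)).
\end{equation}
In particular, for irreducible $Y$ the group $\cc K^M_n(Y)$ consists of the elements of
$K^M_n(k(Y))$ with zero tame symbol at every point of codimension one.

\begin{dfn}
Let $U$ be a smooth $k$-scheme and $q\geq1$. Denote by $\cc S^q_U(m)$ the set of closed subsets of
$U\times\Delta^m$ which meet $U\times F$ in codimension at least $q$ for every face $F$ of
$\Delta^m$, including $\Delta^m$ itself. For a motivic complex $E$, with $K$-injective resolution
$\cc I$ on the big Nisnevich site $Sm/k$, put
   $$\Phi_q(U,E)=\Tot\Bigl(m\mapsto\varinjlim_{Z\in\cc S^q_U(m)}\cc I(U\times\Delta^m\setminus Z)\Bigr).$$
\end{dfn}

This functor is exact in $E$, and there is a natural map
$\epsilon:R\Gamma(U,E)\to\Phi_q(U,E)$. Let $f_qE=\underline{\Hom}(\bb Z(q),E)(q)\to E$ be the
$q$-effective cover~\cite{HK}. We use Levine's theorem in the form given for motives by Kahn and
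Levine~\cite{KL}.

\begin{thm}[{Levine \cite[Theorem 7.1.1]{Lev}}]\label{levine}
Let $k$ be infinite and perfect, and let $U$ be smooth and quasi-projective over $k$. Then the fibre
of $\epsilon$ is identified with $R\Gamma(U,f_qE)\to R\Gamma(U,E)$, compatibly with open immersions.
\end{thm}

From now on $U$ denotes a non-empty open subset of an affine space $\bb A^r_k$. The main case is
$r=0$, where we write $k$ in place of $U$.

\begin{prop}\label{formal}
The following statements hold over any field $k$.
\begin{itemize}
\item[$(1)$] $\Phi_q(U,\bb Z(n))$ is acyclic if $q\leq n$.
\item[$(2)$] If $\cc H^i(E)=0$ for $i>0$, then $H_i\Phi_q(k,E)=0$ for $i<0$.
\item[$(3)$] If $q\geq n-1$, then $\epsilon$ is a quasi-isomorphism for $E=\tau_{<n}\bb Z(n)$ and for
$E=\cc H^p(n)$, $p<n$. If $q\geq n+1$, it is a quasi-isomorphism for $E=\cc K^M_n$.
\end{itemize}
\end{prop}

\begin{proof}
(1)--(2). Suppose first that $k$ contains an infinite perfect field $k_1$. Then $k$ is a filtered
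union of function fields of smooth affine $k_1$-varieties $Y$. The scheme $U$ and any member of
$\cc S^q_U(m)$ spread out over some $Y$, and the codimension conditions persist after shrinking $Y$.
So the homology of $\Phi_q(U,E)$ is the colimit of the corresponding groups for the models of $U$
over $k_1$. By Theorem~\ref{levine} these are the hypercohomology groups of the cone of $f_qE\to E$.

For $E=\bb Z(n)$ and $q\leq n$ this cone is zero, which gives (1). The functor
$\underline{\Hom}(\bb Z(q)[q],-)$ is exact for the homotopy $t$-structure, and
$-\otimes\bb Z(q)[q]$ is right exact. So under the assumption of (2) the cone has no cohomology
sheaves in positive degrees. Passing to generic points gives (2).

It remains to treat finite $k_0$. Let $k'/k$ be finite separable. Every member of
$\cc S^q_{U_{k'}}(m)$ lies in the preimage of a member of $\cc S^q_U(m)$, so
$\Phi_q(U_{k'},E)\simeq\Phi_q(U,E(-\times_kk'))$. The transfer $E(-\times_kk')\to E$ shows that the
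kernel of restriction to $k'$ on homology is killed by $[k':k]$. Now adjoin to $k$ the
$\bb Z_\ell$-extension of $k_0$. By the previous case, the homology groups in question are
$\ell$-primary torsion. This holds for every prime $\ell$, so they vanish.

(3). The groups \eqref{gres} vanish for $p<n$ and $c\geq n-1$, because $\bb Z(0)$ and $\bb Z(1)$ are
concentrated in degrees $0$ and $1$ respectively, and negative weights contribute nothing. For $p=n$
they vanish when $c\geq n+1$. So in the cases listed, removing $Z\in\cc S^q_U(m)$ from
$U\times\Delta^m$ does not change the cohomology. For $\tau_{<n}\bb Z(n)$ we use here the
hypercohomology spectral sequence, which converges since the cohomological dimension is finite.
Homotopy invariance finishes the proof.
\end{proof}

\section{Norms over primitive rings}

For a commutative ring $R$, the Milnor ring $K^M_*(R)$ is the tensor algebra of $R^\times$ modulo the
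two-sided ideal generated by the tensors $u\otimes v$ with $u+v=0$ or $u+v=1$. It is graded
commutative, and $\{u,u\}=\{u,-1\}$.

In this section we construct norms and prove Weil reciprocity on the projective line over a
primitive ring. The induction on degrees goes back to Milnor~\cite{Mil} and Bass--Tate~\cite{BT}.
Its adaptation to semilocal rings, by means of polynomials in general position and a factorization
lemma of Gabber, is due to Kerz--M\"uller-Stach~\cite{KMS} and Kerz~\cite{Ke1}. We follow the same
plan.

\begin{dfn}
A non-zero noetherian ring $R$ is {\it primitive\/} if every polynomial in $R[T]$ whose coefficients
generate the unit ideal takes a unit value at some element of $R$. An open subset
$W\subset\bb A^d_V$ is {\it thick\/} if $W\to V$ is surjective.
\end{dfn}

Thick subsets are stable under finite intersections, and under images and preimages by coordinate
projections.

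\begin{lem}\label{point}
If $R$ is primitive, every thick subset $W\subset\bb A^d_R$ has an $R$-point.
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_c$ define the complement of $W$. The coefficients of $g=\sum g_iY_i$ generate the
unit ideal. Substituting suitable powers of one variable for all the variables does not change the
set of non-zero coefficients. So $g(x,y)$ is a unit for some $(x,y)$, and then $x\in W(R)$.
\end{proof}

For the rest of the section $R$ is primitive. A property holds for {\it generic\/} $x\in R^d$ if it
holds on $W(R)$ for some thick $W$. By Lemma~\ref{point}, finitely many generic conditions can be
satisfied at once. A polynomial that is non-zero on every geometric fibre takes unit values
generically. If a property holds for generic pairs $(x,y)$, then for generic $x$ it holds for
generic $y$. Generic conditions pull back along maps which are defined on a thick subset and are
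dominant on all fibres.

If $\pi\in R[T]$ is monic of degree $d$, we identify $R[T]/\pi$ with the set $R^d$ of polynomials of
degree less than $d$. A generic element of $R'=R[T]/\pi$ is a unit. The next lemma is an easy form
of Weil's argument on birational group laws.

\begin{lem}\label{chunk}
Let $\lambda$ be a function from generic elements of $R'$ to an Abelian group, with
$\lambda(xy)=\lambda(x)+\lambda(y)$ for generic $(x,y)$. Then $\lambda$ agrees generically with a
homomorphism $\wt\lambda$ defined on $R'^\times$.
\end{lem}

\begin{proof}
For $u\in R'^\times$ and generic $x$ put $\lambda_u(x)=\lambda(ux)-\lambda(x)$. Then
$\lambda_u(xy)=\lambda_u(x)$ for generic $(x,y)$, so $\lambda_u(x)=\lambda_u(z)$ for generic $(x,z)$.
Two generic elements $x,x'$ admit a common such $z$. Hence $\lambda_u$ is generically constant; call
its value $\wt\lambda(u)$. The identity $\lambda_{uv}(x)=\lambda_u(vx)+\lambda_v(x)$ shows that
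$\wt\lambda$ is a homomorphism. The hypothesis gives $\wt\lambda(u)=\lambda(u)$ for generic $u$.
\end{proof}

We recall Serre's construction of residues (see~\cite[\S2]{Mil}). Let $\pi$ be a non-unit and a
non-zero-divisor in a ring $B$. Adjoin to $K^M_*(B/\pi)$ an anticommuting element $\xi$ of degree one
with $\xi^2=\{-1\}\xi$. For $u\in B^\times$ put $\theta(\pi^iu)=i\xi+\{\bar u\}$. Then
$\theta(w)\theta(-w)=0$. Also $\theta(w)\theta(w')=0$ if $w=\pi^iu$ and $w'=\pi^{i'}u'$ have sum $1$.
Indeed, assume $i\leq i'$. Then either $i=i'=0$, or $i=0<i'$ and $\bar u=1$, or $i=i'<0$ and
$\bar u'=-\bar u$. So $\theta$ respects both Milnor relations. The residue is the coefficient of
$\xi$. It sends $\sigma+\{\pi\}\tau$ to $\bar\tau$ when the entries of $\sigma,\tau$ lie in
$B^\times$.

\begin{dfn}
A {\it system\/} is a finite set $\Pi\subset R[T]$ of pairwise comaximal monic polynomials of
positive degree. Let $G(\Pi)$ be the subgroup of $R[T][\Pi^{-1}]^\times$ generated by $R^\times$ and
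$\Pi$. Let $K_*(\Pi)$ be the tensor algebra of $G(\Pi)$ modulo the tensors $w\otimes w'$ with
$w+w'=0$ or $w+w'=1$.
\end{dfn}

Serre's construction gives residues
   $$\partial_\pi:K_{n+1}(\Pi)\to K^M_n(R[T]/\pi)\quad(\pi\in\Pi),\qquad
     \partial_\infty:K_{n+1}(\Pi)\to K^M_n(R).$$
For $\partial_\infty$ we use the parameter $T^{-1}$, so that $\theta(\pi)=-\deg(\pi)\xi$. Residues are
compatible with enlarging $\Pi$, and the residues at new members vanish on old elements.

Call a polynomial {\it unitary\/} if its leading coefficient is a unit. To adjoin a unitary
polynomial to a system means to adjoin its monic multiple, or nothing if it is constant.

\begin{lem}\label{factor}
Let $\pi$ be monic of degree $d\geq2$, and let $Q$ be a monic multiple of $\pi$. Let $f$ be a
polynomial of degree at most $d$ which is a unit modulo $\pi$. For $g_2,g_3$ of degree less than $d$,
define $g_1$ and $e$ by
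   $$g_2g_3=fg_1+e\pi,\qquad\deg g_1<d.$$
Then the following statements hold for generic $(g_2,g_3)$.
\begin{itemize}
\item[$(1)$] The polynomials $g_1,g_2,g_3$ are unitary of degree $d-1$, pairwise comaximal, and
comaximal with $Q$. Each $g_i$ satisfies any prescribed generic condition.
\item[$(2)$] If $f$ is unitary and divides $Q$, then $e$ is unitary of degree less than $d$ and is
comaximal with $Q,g_1,g_2,g_3$.
\end{itemize}
\end{lem}

\begin{proof}
The coefficients of $g_1$ and $e$ are polynomials in those of $g_2,g_3$. We need certain leading
coefficients and resultants to be units. It suffices to show that none of them vanishes identically
when $R$ is an algebraically closed field.

(1). For $a\neq b$ the map $(g_2,g_3)\mapsto(g_a,g_b)$ restricts to an automorphism of
$R'^\times\times R'^\times$, so it is dominant. A general pair of polynomials of degree $d-1$ has the
required properties.

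(2). We have $\deg e\leq\delta:=\max(d-2,\deg f-1)$. The coefficient of $T^\delta$ in $e$ is that of
$T^{\delta+d}$ in $g_2g_3-fg_1$. If $\deg f\leq d-2$, it is non-zero for $g_2=g_3=T^{d-1}$.
Otherwise it is non-zero when $g_2=1$ and $g_3$ is chosen so that $g_1=T^{d-1}$.

As $d\geq2$, we can also choose $g_2,g_3$ with $g_2g_3=\pi$. Then $g_1=0$ and $e=1$. So the resultant
of $Q$ and $e$ is not identically zero. Finally, a common zero of $e$ and $g_1$ would be a zero of
$g_2g_3$. A common zero of $e$ and $g_2$, or of $e$ and $g_3$, would be a zero of $fg_1$. Both are
excluded by (1).
\end{proof}

We shall use the lemma in two ways. By (1), every unit $\bar f$ of $R[T]/\pi$ has a lift
$g_2g_3/g_1$ whose factors have degree less than $d$ and are comaximal with any given monic
polynomial. For the second use, let $\pi\in\Pi$ and $f\in R^\times\cup\Pi\setminus\{\pi\}$ with
$\deg f\leq d$, and let $Q$ be the product of the members of $\Pi$. By (2) we can adjoin
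$g_1,g_2,g_3,e$ to $\Pi$. The fractions $e\pi/g_2g_3$ and $fg_1/g_2g_3$ have sum $1$, whence
\begin{equation}\label{star}
 \Bigl\{\pi,\frac{fg_1}{g_2g_3}\Bigr\}=\Bigl\{\frac{g_2g_3}{e},\frac{fg_1}{g_2g_3}\Bigr\}.
\end{equation}

\begin{thm}\label{norm}
There are homomorphisms $N_\pi:K^M_n(R[T]/\pi)\to K^M_n(R)$ for all monic $\pi$ of positive degree,
equal to the identity when $\deg\pi=1$, such that
   $$\Psi:=\partial_\infty+\sum_{\pi\in\Pi}N_\pi\partial_\pi$$
vanishes on $K_{n+1}(\Pi)$ for every system $\Pi$.
\end{thm}

\begin{proof}
By induction on $d$ we define $N_\pi$ for $\deg\pi\leq d$ and prove $\Psi=0$ for systems whose members
have degree at most $d$. Note that the value of $\Psi$ does not change when the system is enlarged.

Let $d=1$. For distinct members $T-a$ and $T-b$, the element $a-b$ is a unit and
$\{\frac{T-a}{b-a},\frac{T-b}{a-b}\}=0$. So $K_{n+1}(\Pi)$ is generated by symbols with constant
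entries and by products $\{T-a\}\tau$, where $\tau$ has constant entries. On both $\Psi$ vanishes.

Let $d\geq2$. Fix $\pi$ of degree $d$ and put $R'=R[T]/\pi$. Call a system $\Pi$ {\it low\/} if its
members have degree less than $d$ and are comaximal with $\pi$. For low $\Pi$ and $\tau\in K_n(\Pi)$
put
   $$\nu(\tau)=-\Bigl(\partial_\infty+\sum_{\pi'\in\Pi}N_{\pi'}\partial_{\pi'}\Bigr)(\{\pi\}\tau).$$
We want to define $N_\pi$ by $N_\pi(\bar\tau)=\nu(\tau)$. For $n=0$ this gives multiplication by $d$.
Assume $n\geq1$.

\smallskip
{\it Step 1. If $\Pi$ is low, $\sigma\in K_{n-1}(\Pi)$, $w\in G(\Pi)$ and $\bar w=1$, then
$\nu(\{w\}\sigma)=0$.}

Put $\lambda(g)=\nu(\{g\}\sigma)$. This makes sense for $g\in G(\Pi)$. It also makes sense for generic
$g\in R'$, after adjoining $g$ to $\Pi$. Let $f\in R^\times\cup\Pi$ and multiply \eqref{star} by
$\sigma$. The right-hand side comes from a low system, so it is killed by $\Psi$ by induction.
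Therefore
   $$\lambda(f)=\lambda(g_2)+\lambda(g_3)-\lambda(g_1)\quad\text{for generic }(g_2,g_3).$$
For $f=1$ this is the hypothesis of Lemma~\ref{chunk}, and we obtain a homomorphism $\wt\lambda$. For
general $f$ it then reads $\lambda(f)=\wt\lambda(\bar f)$. Hence $\lambda(w)=\wt\lambda(\bar w)$ for
all $w\in G(\Pi)$, and the claim follows.

\smallskip
{\it Step 2. Definition of $N_\pi$.}

Given $u_1,\ldots,u_n\in R'^\times$, choose lifts $w_i\in G(\Pi)$ in some low system by
Lemma~\ref{factor}(1). Put $N(u_1,\ldots,u_n)=\nu\{w_1,\ldots,w_n\}$. By Step~1 and graded
commutativity, this does not depend on the lifts within a given $\Pi$. Two systems can be compared
through lifts in a third one whose members are comaximal with those of both. So $N$ is well defined
and multilinear. It vanishes if $u_{i+1}=-u_i$, since we may take $w_{i+1}=-w_i$. In particular it is
antisymmetric.

To check the Steinberg relation, fix $u_3,\ldots,u_n$ and their lifts, and write
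$[z]=N(z,1-z,u_3,\ldots,u_n)$. For generic $z$ the polynomials $z$ and $1-z$ can both be adjoined to
the system, so $[z]=0$. Now let $x$ and $1-x$ be any units of $R'$. For generic $y$, bilinearity and
antisymmetry give the five-term relation (cf.~\cite{Su90})
   $$[x]-[y]+\Bigl[\frac yx\Bigr]-\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]+\Bigl[\frac{1-x}{1-y}\Bigr]=0.$$
Each of the last four arguments is a birational function of $y$ on every fibre. So the last four
terms vanish for generic $y$, and $[x]=0$. Thus $N$ induces the required homomorphism $N_\pi$.

\smallskip
{\it Step 3. Reciprocity.}

Let the members of $\Pi$ have degree at most $d$. The group $K_{n+1}(\Pi)$ is generated by symbols
with entries in $R^\times\cup\Pi$. If such a symbol has two entries of degree $d$, use
$\{\pi,\pi\}=\{\pi,-1\}$ or \eqref{star}. After enlarging the system by members of smaller degree, the
symbol becomes a combination of symbols with fewer entries of degree $d$. So we may assume that there
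is at most one such entry. If there is none, $\Psi$ vanishes by induction. Otherwise the symbol is
$\pm\{\pi\}\tau$, where $\tau$ comes from a system that is low for $\pi$, and
$\Psi(\{\pi\}\tau)=N_\pi(\bar\tau)-\nu(\tau)=0$.
\end{proof}

\begin{lem}\label{prescribe}
Let $\Pi$ be a system and let $\rho_\pi\in K^M_n(R[T]/\pi)$ be given for $\pi\in\Pi$. There are a
system $\Pi'\supset\Pi$ and $\gamma\in K_{n+1}(\Pi')$ such that $\partial_\pi\gamma=\rho_\pi$ for
$\pi\in\Pi$ and $\partial_\pi\gamma=0$ for $\pi\in\Pi'\setminus\Pi$.
\end{lem}

\begin{proof}
Use induction on the largest degree $d$ of a member with $\rho_\pi\neq0$. For each $\pi$ of degree
$d$, lift $\rho_\pi$ to an element $\tau_\pi$ built from constants and new members of degree less
than $d$. This is possible by Lemma~\ref{factor}(1), and is trivial if $d=1$. The residues of
$\sum\{\pi\}\tau_\pi$ differ from the required ones only at members of degree less than $d$.
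\end{proof}

\section{Milnor $K$-theory of primitive rings}

In this section $P=k[x_1,\ldots,x_r]$, its fraction field is $L$, and $A$ is a primitive localization
of $P$. We restrict classes to a generic line through the tautological $A$-point
$x=(x_1,\ldots,x_r)$. This is a form of the usual method for proving statements of Gersten type
(see~\cite{CTO,Ke1}).

\begin{lem}\label{line}
Let $g=g_1\cdots g_c\in P$ be a product of pairwise non-associate irreducible polynomials which is
invertible in $A$. Let $h\in P$ be non-zero and prime to $g$. There is $v\in A^r$ such that the
homomorphism
   $$\phi:P\to A[T],\qquad\phi(f)=f(x+Tv),$$
has the following properties. Each $\phi(g_a)$ is unitary of positive degree, and is comaximal with
$\phi(h)$ and with $\phi(g_b)$ for $b\neq a$. Moreover, $(gh)(x+v)\in A^\times$.
\end{lem}

\begin{proof}
We show that generic $v$ works. Take a geometric point of $\spec A$. It defines a point $z$ of
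affine space over an algebraically closed field, with $g(z)\neq0$. The leading form of $g_a$ and the
function $(gh)(z+v)$ are non-zero polynomials in $v$. Let $Y$ be the zero set of $(g_a,h)$ or of
$(g_a,g_b)$. Then $\dim Y\leq r-2$ and $z\notin Y$. The vectors $v$ for which the line $z+Tv$ meets
$Y$ form the image of $Y\times\bb G_m$ under $(y,t)\mapsto(y-z)/t$. This has dimension less than $r$.
So the relevant resultants do not vanish identically.
\end{proof}

\begin{thm}\label{gersten}
Let $A$ be a primitive localization of a polynomial ring over a field.
\begin{itemize}
\item[$(1)$] $H^i(A,\cc F)=0$ for all $\cc F\in\HI$ and $i>0$.
\item[$(2)$] The natural map $K^M_n(A)\to\cc K^M_n(A)$ is an isomorphism for all $n\geq1$.
\end{itemize}
\end{thm}

\begin{proof}
(1). A class $\alpha\in H^i(A,\cc F)$ comes from some $\alpha'\in H^i(P[1/g],\cc F)$. Being zero at the
generic point, $\alpha'$ dies on some $P[1/gh]$. We may take $g,h$ as in Lemma~\ref{line}. Then
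$\bb A^1_A$ is covered by the open sets $D(\phi(g))$ and $D(\phi(h))$. By the Mayer--Vietoris sequence,
some $\beta\in H^i(\bb A^1_A,\cc F)$ restricts to $\phi(\alpha')$ on the first and to $0$ on the second.
The section $T=0$ lies in the first set, and $T=1$ lies in the second. Homotopy invariance gives
$\alpha=\beta(0)=\beta(1)=0$.

(2). We first fix some notation. Given $g,h,\phi$ as in Lemma~\ref{line}, let $\pi_a$ be the monic
multiple of $\phi(g_a)$. Then $\Pi=\{\pi_1,\ldots,\pi_c,T,T-1\}$ is a system over $A$. Put
$B_a=P[g_a/gh]/(g_a)$. The map $\phi$ induces $B_a\to A[T]/\pi_a$. Composing with Serre's residue along
$g_a$, we get homomorphisms
   $$\rho_a:K^M_n(P[1/gh])\to K^M_{n-1}(B_a)\to K^M_{n-1}(A[T]/\pi_a).$$

{\it Injectivity.} Let $\alpha\in K^M_n(A)$ vanish in $K^M_n(L)$. Choose $g,h$ so that $\alpha$ comes
from $\alpha'\in K^M_n(P[1/g])$ and $\alpha'$ dies in $K^M_n(P[1/gh])$. The units of $P[1/g]$ are
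generated by $k^\times$ and the $g_a$. So $\phi$ induces a map $K^M_n(P[1/g])\to K_n(\Pi)$. Let $\beta$
be the image of $\alpha'$. Then $\partial_{\pi_a}\beta=\rho_a(\alpha')=0$.

Apply Theorem~\ref{norm} to $\{T/(T-1)\}\beta$. Its residues at the $\pi_a$ vanish. So does its residue
at infinity, where $T/(T-1)$ takes the value $1$. Its residues at $T$ and $T-1$ are $\beta(0)$ and
$-\beta(1)$. Hence $\alpha=\beta(0)=\beta(1)$ in $K^M_n(A)$. But the map $P[1/g]\to A$,
$x\mapsto x+v$, factors through $P[1/gh]$. So $\beta(1)=0$.

{\it Surjectivity.} Let $\alpha\in\cc K^M_n(A)\subset K^M_n(L)$. Choose $g,h$ so that $\alpha$ lies in
$\cc K^M_n(P[1/g])$ and is the image of some $\alpha'\in K^M_n(P[1/gh])$. Let
$\beta=\phi(\alpha')\in K^M_n(L(T))$. This is the generic value of the pullback of $\alpha$ to
$L[T][1/\phi(g)]$. So its tame symbols vanish at all primes of $L[T]$ not dividing $\phi(g)$. Let
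$\mathfrak p$ be a prime factor of $\pi_a$ in $L[T]$, of multiplicity $\mu$. Writing
$\alpha'=\sigma+\{g_a\}\tau$, where $\sigma,\tau$ do not involve $g_a$, we see that the tame symbol of
$\beta$ at $\mathfrak p$ is $\mu$ times the image of $\rho_a(\alpha')$.

By Lemma~\ref{prescribe} there is $\gamma\in K_n(\Pi')$ with residue $\rho_a(\alpha')$ at each $\pi_a$
and zero residue at all other members of $\Pi'$. By the same computation, its image in $K^M_n(L(T))$
has the same tame symbols as $\beta$ at all primes of $L[T]$. Milnor's exact sequence
\cite[Theorem~2.3]{Mil} shows that $\beta-\gamma\in K^M_n(L)$. Hence $\beta-\gamma$ has the same value
under the two specializations $\partial_T(\{T\}\cdot-)$ and $\partial_{T-1}(\{T-1\}\cdot-)$. Both
specializations of $\gamma$ come from $K^M_n(A)$. The second specialization of $\beta$ is the image of
$\alpha'$ under $x\mapsto x+v$, so it comes from $K^M_n(A)$ too. The first specialization of $\beta$
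is $\alpha$. Therefore $\alpha$ comes from $K^M_n(A)$.
\end{proof}

\section{Semilocal Milnor $K$-theory of higher level}

Recall that $U\subset\bb A^r_k$ is a non-empty open subset.

\begin{dfn}\label{maindef}
For $m,j\geq0$ and $f\in\cc O(\bb A^r\times\Delta^m)[s_0,\ldots,s_j]$, let
$Z(f)\subset\bb A^r\times\Delta^m$ be the common zero set of the coefficients of $f$. Call $f$
{\it $q$-admissible\/} if $Z(f)\cap(U\times\Delta^m)$ belongs to $\cc S^q_U(m)$. As
$Z(ff')=Z(f)\cup Z(f')$, the $q$-admissible polynomials form a multiplicative set. Let
$A^q_{m,j}(U)$ be the localization of $\cc O(\bb A^r\times\Delta^m)[s_0,\ldots,s_j]$ at this set.

Restriction to the faces of $\Delta^m$ gives maps $\partial_a:A^q_{m,j}(U)\to A^q_{m-1,j}(U)$. The
order-preserving renaming of the parameters which omits $s_b$ gives
$\delta^b:A^q_{m,j}(U)\to A^q_{m,j+1}(U)$. Define a chain complex $C^q_n(U)$ by
   $$C^q_n(U)_i=\bigoplus_{m-j=i}K^M_n(A^q_{m,j}(U)),\qquad
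     d=\sum_a(-1)^a\partial_a+(-1)^m\sum_b(-1)^b\delta^b.$$
The {\it semilocal Milnor $K$-theory of level $q$\/} of the field $k$ is
$\wh K^{M,q}_{n,i}(k)=H_i(C^q_n(k))$.
\end{dfn}

For example, $A^1_{m,j}(k)$ is the semilocal ring of the vertices of $\Delta^m$ over the field
$k(s_0,\ldots,s_j)$. In $A^2_{1,0}(k)$ we invert the polynomials in $k[t][s_0]$ whose coefficients have
no common zero.

\begin{lem}\label{rings}
$(1)$ The ring $A^q_{m,j}(U)$ is a primitive localization of a polynomial ring.

$(2)$ Consider the thick subsets of $(U\times\Delta^m\setminus Z)\times\bb A^{j+1}$, for varying
$Z\in\cc S^q_U(m)$. This family and the family of sets $D(f)$, with $f$ being $q$-admissible, are
mutually cofinal under inclusion.
\end{lem}

\begin{proof}
For polynomials $g_0,\ldots,g_c$ and a large integer $M$ we have
\begin{equation}\label{kron}
 Z\Bigl(\sum_ig_is_0^{Mi}\Bigr)=\bigcap_iZ(g_i).
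\end{equation}

(1). Let the coefficients of $\sum g_iT^i$ generate the unit ideal. After clearing denominators, the
$g_i$ are polynomials, and the ideal they generate contains a $q$-admissible $f$. Then
$\bigcap Z(g_i)\subset Z(f)$. By \eqref{kron}, the value at $T=s_0^M$ is $q$-admissible, hence a unit.

(2). If $f$ is $q$-admissible, then $D(f)$ contains a thick subset over $U\times\Delta^m\setminus Z(f)$.
Conversely, let $W$ be thick over $V=U\times\Delta^m\setminus Z$. Let $g_0,\ldots,g_c$ define the
complement of $W$ in $\bb A^r\times\Delta^m\times\bb A^{j+1}$. Then $\bigcap Z(g_i)$ is the complement
of $V$. So $f=\sum g_is_0^{Mi}$ is $q$-admissible, and $D(f)\subset W$.
\end{proof}

The cone construction in the next proof is the one familiar from complexes of points in general
position, as in~\cite{NS}.

\begin{prop}\label{descent}
For $\cc F\in\HI$ there is an isomorphism in the derived category
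   $$\Tot\cc F(A^q_{\bullet,\bullet}(U))\simeq\Phi_q(U,\cc F),$$
compatible with changing $q$ and shrinking $U$. In particular, $C^q_n(U)\simeq\Phi_q(U,\cc K^M_n)$.
\end{prop}

\begin{proof}
Let $\cc I$ be an injective resolution of $\cc F$ on the big Nisnevich site $Sm/k$. We claim that for
every smooth $V$ the map
\begin{equation}\label{aug}
 \cc I(V)\to\Tot\Bigl(j\mapsto\varinjlim_{W\subset V\times\bb A^{j+1}\text{ thick}}\cc I(W)\Bigr)
\end{equation}
is a quasi-isomorphism. For finite $k'/k$, every thick subset over $k'$ contains the preimage of a
thick subset over $k$. So the transfer argument in the proof of Proposition~\ref{formal} applies to
the cone of \eqref{aug}, and we may assume that $k$ is infinite.

Let $d_0,\ldots,d_j$ be the projections of $V\times\bb A^{j+1}$ that forget one coordinate. Consider
sequences $W_\bullet$ of thick subsets $W_j\subset V\times\bb A^{j+1}$ with $d_b(W_j)\subset W_{j-1}$
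for all $b$, where $W_{-1}=V$. They are closed under finite intersections. Every thick subset of
$V\times\bb A^{j+1}$ occurs as the $j$-th term of such a sequence: take the whole space in lower
degrees, and intersect its preimages under the iterated projections in higher degrees. Let
$\Lambda(W_\bullet)$ be the complex of sheaves
   $$\cdots\to\bb Z[W_1]\to\bb Z[W_0]\to\bb Z[V]\to0$$
with differential $\sum(-1)^bd_b$. Up to shift, the cone of \eqref{aug} is the colimit of the complexes
$\Hom(\Lambda(W_\bullet),\cc I)$. Each of these has a convergent spectral sequence with second page
$\Ext^a(\cc H_b\Lambda(W_\bullet),\cc F)$. So it suffices to find, for every $W_\bullet$, a sequence
$W'_\bullet\subset W_\bullet$ such that $\Lambda(W'_\bullet)\to\Lambda(W_\bullet)$ is zero on homology
sheaves.

The sets $d_0(W_{i+1})\subset W_i$ are thick. Let $W'_j$ be the set of points of $d_0(W_{j+1})$ all of
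whose iterated projections lie in the corresponding sets $d_0(W_{i+1})$. This is a sequence of the
required kind. Take the stalk at a henselian local ring $\cc O$. Let $z$ be a cycle in
$\bb Z[W'_j(\cc O)]$, $j\geq-1$. It is a finite combination of points $(y,a_0,\ldots,a_j)$ with
$y\in V(\cc O)$ and $a_i\in\cc O$. For each of them, $(y,a,a_0,\ldots,a_j)$ lies in $W_{j+1}(\cc O)$ for
all but finitely many $a\in k$. Indeed, this is tested at the closed point, where the condition on $a$
is open and non-empty. Choose one $a$ that works for all these points, and let $a*z$ be the resulting
chain in $\bb Z[W_{j+1}(\cc O)]$. Then $d(a*z)=z-a*dz=z$. This proves the claim.

Apply the claim to $V=U\times\Delta^m\setminus Z$ and pass to the colimit over $Z$. By
Lemma~\ref{rings}(2), the first of the maps
   $$\varinjlim_Z\cc I(U\times\Delta^m\setminus Z)\longrightarrow\Tot\cc I(A^q_{m,\bullet}(U))
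     \longleftarrow\cc F(A^q_{m,\bullet}(U))$$
is a quasi-isomorphism. The second is one by Lemma~\ref{rings}(1) and Theorem~\ref{gersten}(1). Both
maps commute with the face maps in $m$, with changing $q$ and with shrinking $U$. The direct sum total
complex is the union of its subcomplexes with bounded $m$. So both maps remain quasi-isomorphisms after
totalizing over $m$. The last assertion follows from Theorem~\ref{gersten}(2).
\end{proof}

Let $1\leq q\leq n$. Apply $\Phi_q$ to the triangle
\begin{equation}\label{tri}
 \tau_{<n}\bb Z(n)\to\bb Z(n)\to\cc K^M_n[-n]\to(\tau_{<n}\bb Z(n))[1].
\end{equation}
Propositions~\ref{formal}(1) and~\ref{descent} give
\begin{equation}\label{key}
 C^q_n(U)\simeq\Phi_q(U,\cc K^M_n)\simeq\Phi_q(U,\tau_{<n}\bb Z(n))[n+1].
\end{equation}
Hence $\epsilon$ induces comparison maps
   $$\iota_q:H^p(k,\bb Z(n))\to\wh K^{M,q}_{n,n+1-p}(k),\quad p<n.$$
We can now prove the main result.

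\begin{thm}\label{main}
Let $k$ be any field and $1\leq q\leq n$.

$(1)$ The groups of level one are Garkusha's groups: $\wh K^{M,1}_{n,i}(k)\cong\wh K^M_{n,i}(k)$.

$(2)$ We have $\wh K^{M,q}_{n,i}(k)=0$ for $i\leq1$, and there is a strongly convergent first quadrant
spectral sequence
   $$E^2_{ab}=H_a\bigl(\Tot\cc H^{n-1-b}(n)(A^q_{\bullet,\bullet}(k))\bigr)\Longrightarrow
     \wh K^{M,q}_{n,a+b+2}(k).$$

$(3)$ If $q\geq n-1$, then $E^2_{ab}=0$ for $a\neq0$, and
   $$\iota_q:H^p(k,\bb Z(n))\xrightarrow{\ \cong\ }\wh K^{M,q}_{n,n+1-p}(k)$$
is an isomorphism for every $p<n$.

$(4)$ If $q\geq n-1$, then for every non-empty open $U\subset\bb A^r_k$ the complex $C^{n+1}_n(U)$ is a
subcomplex of $C^q_n(U)$, and
   $$C^q_n(U)/C^{n+1}_n(U)\simeq R\Gamma(U,\bb Z(n))[n+1].$$
\end{thm}

\begin{proof}
(1). A closed subset of $\Delta^m_k$ belongs to $\cc S^1_k(m)$ exactly when it contains no vertex. Sheaves
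in $\HI$ have no higher cohomology on $\wh\Delta^m_k$. So
$\Phi_1(k,\cc K^M_n)\simeq\cc K^M_n(\wh\Delta^\bullet_k)$, and Proposition~\ref{descent} applies.

(2). Filter $(\tau_{<n}\bb Z(n))[n+1]$ by the truncations $(\tau_{\leq n-1-b}\bb Z(n))[n+1]$, $b\geq0$.
The $b$-th layer is $\cc H^{n-1-b}(n)[b+2]$. By Proposition~\ref{formal}(2), the functor $\Phi_q(k,-)$
takes the $b$-th term of the filtration to a complex with no homology below degree $b+2$. For $b=0$
this gives the vanishing, in view of \eqref{key}. It also shows that the spectral sequence of the
filtration lies in the first quadrant and converges strongly. Proposition~\ref{descent} identifies its
second page.

(3). By Proposition~\ref{formal}(3), the complex $\Phi_q(k,\cc H^p(n))$ has homology only in degree zero
for $p<n$. By the same proposition, $\epsilon$ is a quasi-isomorphism for $\tau_{<n}\bb Z(n)$. Now use
\eqref{key}.

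(4). The rings $A^{n+1}_{m,j}(U)\subset A^q_{m,j}(U)$ have the same fraction field, and their Milnor
$K$-groups embed in that of this field by Theorem~\ref{gersten}(2). This gives the inclusion of
complexes. By Propositions~\ref{formal}(3) and~\ref{descent}, it is identified with
$\epsilon:R\Gamma(U,\cc K^M_n)\to\Phi_q(U,\cc K^M_n)$. The connecting map of \eqref{tri} gives a
commutative square
$$\begin{array}{ccc}
R\Gamma(U,\cc K^M_n)&\longrightarrow&R\Gamma(U,\tau_{<n}\bb Z(n))[n+1]\\
\big\downarrow&&\big\downarrow\\
\Phi_q(U,\cc K^M_n)&\longrightarrow&\Phi_q(U,\tau_{<n}\bb Z(n))[n+1].
\end{array}$$
The bottom and right arrows are quasi-isomorphisms. So the cone of the left arrow is the cone of the top
arrow, which is $R\Gamma(U,\bb Z(n))[n+1]$.
\end{proof}

The bound on the level in Theorem~\ref{main}(3) is optimal in every characteristic.

\begin{prop}\label{sharp}
Let $n\geq3$ and $k=k_0(y_1,\ldots,y_{n-2})$. For every $q\leq n-2$ the map
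$\iota_q:H^{n-1}(k,\bb Z(n))\to\wh K^{M,q}_{n,2}(k)$ is not injective.
\end{prop}

\begin{proof}
The group $H^1(k_0,\bb Z(2))=K_3^{\mathrm{ind}}(k_0)$ is cyclic of order $24$ for $k_0=\bb Q$, and of order
$|k_0|^2-1$ otherwise (see~\cite{Wei}). Choose a non-zero element $a$ in it. The product
$\{y_1,\ldots,y_{n-2}\}\cdot a\in H^{n-1}(k,\bb Z(n))$ is non-zero, since its iterated residue is $\pm a$.

Multiplication by $a$ is a morphism $\bb Z(n-2)\to\bb Z(n)[1]$. Its source lies in degrees at most $n-2$,
so it factors through $(\tau_{<n}\bb Z(n))[1]$. By naturality of $\epsilon$, the image of the product
under $\iota_q$ comes from the homology of $\Phi_q(k,\bb Z(n-2))$. This is zero by
Proposition~\ref{formal}(1).
\end{proof}

\begin{rem}\label{false}
At level one there need not even be an abstract isomorphism. Take $k_0$ finite in
Proposition~\ref{sharp}. By \cite[Theorem~3.14 and Corollary~3.7]{Gar}, the group $\wh K^M_{n,2}(k)$ equals
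$\wh K^M_{n,2}(k_0)$, which is a quotient of $H^{n-1}(k_0,\bb Z(n))=0$. But $H^{n-1}(k,\bb Z(n))\neq0$.
\end{rem}

\section{Applications}\label{appl}

The criteria of \cite[Theorems~4.1 and~6.1]{Gar} for the conjectures of Beilinson--Soul\'e and Beilinson
involve all weights and a whole class of fields at once. Theorem~\ref{main} allows us to treat one field
at a time.

\begin{cor}
Let $k$ be a field and $n\geq2$. The Beilinson--Soul\'e vanishing $H^p(k,\bb Z(n))=0$ for all $p\leq0$
holds if and only if $C^{n-1}_n(k)$ is exact in all degrees greater than $n$.
\end{cor}

\begin{proof}
This is immediate from Theorem~\ref{main}(3).
\end{proof}

\begin{cor}
For every field $k$ and every $i\geq1$,
   $$K_i(k)_{\bb Q}\cong K^M_i(k)_{\bb Q}\oplus\bigoplus_{n=2}^{i-1}\wh K^{M,n-1}_{n,i-n+1}(k)_{\bb Q}.$$
In particular, if $k$ has positive characteristic, then Beilinson's conjecture
$K^M_*(k)_{\bb Q}\cong K_*(k)_{\bb Q}$ holds for $k$ if and only if $C^{n-1}_n(k)\otimes\bb Q$ is acyclic
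for all $n\geq2$.
\end{cor}

\begin{proof}
The motivic spectral sequence~\cite{FS} degenerates rationally and gives
$K_i(k)_{\bb Q}=\bigoplus_nH^{2n-i}(k,\bb Q(n))$. The term with $n=i$ is the image of $K^M_i(k)_{\bb Q}$,
and is isomorphic to it. The other terms vanish unless $2\leq n<i$, and those are computed by
Theorem~\ref{main}(3).
\end{proof}

For $i=4$ this reads
   $$K_4(k)_{\bb Q}\cong K^M_4(k)_{\bb Q}\oplus\wh K^M_{2,3}(k)_{\bb Q}\oplus\wh K^{M,2}_{3,2}(k)_{\bb Q}.$$
The decomposition in \cite[Theorem~5.4(2)]{Gar} has an unspecified direct summand, which is no longer
needed.

Finally, put $D_n(U)=C^n_n(U)/C^{n+1}_n(U)$ for $n\geq1$.

\begin{cor}
Let $X\subset\bb A^r_k$ be a smooth closed subscheme of pure codimension $c\geq1$. For all $n\geq0$ and
$p\in\bb Z$,
   $$H^p(X,\bb Z(n))\cong
     H_{n-c+2-p}\Bigl(\Cone\bigl(D_{n+c}(\bb A^r_k)\to D_{n+c}(\bb A^r_k\setminus X)\bigr)\Bigr).$$
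\end{cor}

\begin{proof}
By Theorem~\ref{main}(4), the cone is $R\Gamma_X(\bb A^r_k,\bb Z(n+c))[n+c+2]$. By the Gysin isomorphism
this is $R\Gamma(X,\bb Z(n))[n-c+2]$.
\end{proof}

By Jouanolou's device, every smooth quasi-projective variety has the same motivic cohomology as some
such $X$. So all these groups, including the Chow groups, are computed by Milnor symbols of rational
functions and linear substitutions.

\section{Concluding remarks}\label{concl}

The complex $C^q_n(U)$ has infinitely many summands in each degree, but only finitely many are needed.
Indeed, $\cc K^M_n$ has no cohomology above degree $n$ by \eqref{gres}. The proof of
Proposition~\ref{descent} then shows that, for fixed $m$, the complex $K^M_n(A^q_{m,\bullet}(U))$ may be
replaced by its canonical truncation in degrees $j\leq n$. In particular, $H^p(k,\bb Z(n))$ is determined
by the Milnor $K$-groups of finitely many rings and the maps between them.

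Our results reformulate the conjectures of Beilinson--Soul\'e and Beilinson, but do not prove them. We
have not considered the comparison with Milnor--Witt $K$-theory in \cite[Theorem~3.5(4)]{Gar} at higher
levels. Theorem~\ref{gersten} is proved here only for localizations of polynomial rings. If it holds for
primitive localizations of all smooth algebras, then the proof of Theorem~\ref{main}(4) applies to any
smooth affine variety without the choice of an embedding.

\end{document}
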